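\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{prop}{Proposition}[section]
\newtheorem{thm}[prop]{Theorem}
\newtheorem{lemma}[prop]{Lemma}
\theoremstyle{definition}
\newtheorem{Def}[prop]{Definition}
\newtheorem{Defsnot}[prop]{Definitions and notation}
\newtheorem{facts}[prop]{Facts}
\newtheorem{examples}[prop]{Examples}
\newtheorem{remark}[prop]{Remark}

\newcommand{\ff}{\mathbb{F}}
\newcommand{\qq}{\mathbb{Q}}
\newcommand{\MM}{\mathbb{M}}
\newcommand{\one}{\mathbf 1}
\newcommand{\ga}{\alpha}
\newcommand{\gb}{\beta}
\newcommand{\gc}{\gamma}
\newcommand{\gl}{\lambda}
\newcommand{\gL}{\Lambda}
\newcommand{\gt}{\tau}
\newcommand{\gve}{\varepsilon}
\newcommand{\gvp}{\varphi}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\lla}{\langle\langle}
\newcommand{\rra}{\rangle\rangle}
\newcommand{\eroman}{\renewcommand{\labelenumi}{(\roman{enumi})}}
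\numberwithin{equation}{section}

\begin{document}

\title{Maximality of the Griess algebra}
\author{Claude}
\date{Autonomous unpublished manuscript}

\keywords{axial algebra, Majorana algebra, Griess algebra, Monster, Miyamoto involution, Leech lattice}
\subjclass[2020]{Primary: 17D99, 20D08; Secondary: 17A60, 17B69, 20C34}

\begin{abstract}
The Griess algebra is the model for Majorana algebras and for axial algebras of Monster type. We show that it cannot be enlarged. In characteristic $0$, a primitive axial algebra of Monster type $(\frac14,\frac1{32})$ that contains the Griess algebra, together with its axes, has it as a direct factor. No bilinear form and no finiteness condition are assumed.

The proof determines all modules over the Griess algebra: they are completely reducible, and exactly four are simple. We also obtain a Kronecker factorization theorem, and we prove that the Griess algebra is the only indecomposable Majorana algebra in which some Majorana involutions generate the Monster.
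\end{abstract}

\maketitle

{\small\tableofcontents}

\section{Introduction}

Majorana algebras \cite{I1} and axial algebras of Monster type \cite{HRS1} axiomatize the Griess algebra, and much of their theory consists in recognizing given algebras as subalgebras of it. This paper concerns the opposite inclusion: \emph{can the Griess algebra be enlarged, other than by forming a direct product?}

Ivanov's Straight Flush Conjecture \cite{I2} predicts that it cannot. The conjecture asserts that an indecomposable Majorana algebra embeds in the Griess algebra if each of $2,3,4,5,6$ is the order of a product of two of its Majorana involutions. Franchi, Ivanov and Mainardis \cite{FIM} verified this for the algebras affording a $2A$-representation of $A_{12}$ or of the Harada--Norton group. We settle the maximality question, for all primitive axial algebras with the Monster fusion law in characteristic $0$. We make no claim about the conjecture for algebras not containing the Griess algebra.

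\begin{Defsnot}\label{not}$ $
\begin{enumerate}
\item
$\ff$ is a field of characteristic $0$. Algebras are commutative and possibly nonassociative. Algebras and modules may have infinite dimension. We write $L_y$ for multiplication by $y$, $A_\mu(y)$ for its $\mu$-eigenspace in $A$, and $\lla Y\rra$ for the subalgebra generated by $Y$.

\item
The \emph{Monster fusion law} on $\Phi=\{1,0,\frac14,\frac1{32}\}$ is
\[
\renewcommand{\arraystretch}{1.3}
\begin{array}{c|cccc}
*&1&0&\frac14&\frac1{32}\\ \hline
1&1&\emptyset&\frac14&\frac1{32}\\
0&\emptyset&0&\frac14&\frac1{32}\\
\frac14&\frac14&\frac14&1,0&\frac1{32}\\
\frac1{32}&\frac1{32}&\frac1{32}&\frac1{32}&1,0,\frac14
\end{array}
\]
An \emph{axis} of $A$ is a nonzero idempotent $a$ with $A=\bigoplus_{\mu\in\Phi}A_\mu(a)$ and $A_\mu(a)A_\nu(a)\subseteq\sum_{\kappa\in\mu*\nu}A_\kappa(a)$. It is \emph{primitive} if $A_1(a)=\ff a$. In that case $\gvp_a(y)a$ denotes the component of $y$ in $\ff a$.

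\item
The \emph{Miyamoto involution} $\gt_a$ is the automorphism that negates $A_{1/32}(a)$ and fixes the other eigenspaces pointwise. It is a polynomial in $L_a$, and $\gt_{a^g}=g^{-1}\gt_ag$ for $g\in\Aut(A)$.

\item
A \emph{primitive axial algebra} is an algebra generated by primitive axes. It is \emph{indecomposable} if it is not a direct product of two nonzero ideals.

\item
A \emph{Majorana algebra} is a real algebra with a positive definite form satisfying $(uv,w)=(u,vw)$ and $(u^2,v^2)\ge(uv,uv)$, generated by primitive axes of norm $1$. Such axes are \emph{Majorana axes}, and they satisfy $(a,y)=\gvp_a(y)$. A \emph{Majorana representation} of a group $G$, generated by a normal set $T$ of involutions, is an action of $G$ on a Majorana algebra together with an equivariant bijection $\psi$ from $T$ to a generating set of Majorana axes, such that $t$ acts as $\gt_{\psi(t)}$.

\item
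$\MM$ is the Monster. $B$ is the Griess algebra over $\ff$, of dimension $196884$, with identity $\one$ and set of $2A$-axes $X$ (see \S\ref{Griess}).

\item
As in \cite{DV}, a \emph{$B$-module} is a vector space $N$ with a bilinear map $B\times N\to N$ such that, for all $a\in X$,
\[
N=\bigoplus_{\mu\in\Phi}N_\mu(a),\qquad B_\mu(a)N_\nu(a)\subseteq\sum_{\kappa\in\mu*\nu}N_\kappa(a).
\]
\end{enumerate}
\end{Defsnot}

\begin{remark}
Our approach shares two tools with the structure theory of Rowen and Segev \cite{RS} for algebras of Jordan type. They use the fact, going back to \cite{HRS2,KMS}, that a subspace stable under multiplication by the axes is stable under the Miyamoto group. Combining it with the classification of $2$-generated algebras, they show that the noncommutative components split off as direct factors. Here the same fact turns every $B$-module into a representation of $\MM$, and the $2$-generated algebras then control the remaining axes.

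The restriction to the subgroup $2^{1+24}$ is taken from the constructions of the Monster \cite{G,C}. Theorem A below is an analogue of Dong's theorem \cite{D} that the moonshine vertex operator algebra has only one irreducible module. That theorem does not apply here, since an axial algebra is not given inside a vertex operator algebra. Theorem B is an analogue of Jacobson's theorem for the Albert algebra \cite{J}.
\end{remark}

\subsection{The structure of the paper}$ $
\medskip

In \S\ref{Griess} we collect the known facts that we use. In \S\ref{Miy} we make the Monster act on an arbitrary $B$-module.

The main step is in \S\ref{mod}. The operator $L_a-\frac1{32}$ vanishes where $\gt_a=-1$ and is invertible where $\gt_a=1$. Hence linear relations among the axes restrict the signs with which commuting Miyamoto involutions can act on a vector. The relations supplied by the Leech lattice are strong enough to exclude every irreducible representation of $\MM$ except the two smallest.

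In \S\ref{over} we apply this to algebras containing $B$. In \S\ref{Maj} we show that, for Majorana algebras, it is enough to assume that the group contains $\MM$.

\subsection{Main results}$ $
\medskip

For $\theta\in\{0,\frac14,\frac1{32}\}$, let $\ff_\theta$ be the one-dimensional $B$-module on which every $a\in X$ acts as $\theta$ (Examples~\ref{four}).
\medskip

{\bf Theorem A} (Theorem~\ref{modules})
Every $B$-module is a direct sum of copies of the four simple modules $B$, $\ff_0$, $\ff_{1/4}$ and $\ff_{1/32}$.
\medskip

{\bf Theorem B} (Theorem~\ref{kron})
Let $A$ be an algebra containing $B$ and having the same identity element. If the elements of $X$ are axes of $A$, then $A\cong B\otimes E$ for some unital commutative algebra $E$.
\medskip

{\bf Theorem C} (Theorem~\ref{max})
Let $A$ be a primitive axial algebra containing $B$, in which the elements of $X$ are primitive axes. Then $A=B\times A'$, where $A'$ is the annihilator of $B$, and every primitive axis of $A$ lies in $B$ or in $A'$. In particular, if $A$ is indecomposable then $A=B$.
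\medskip

{\bf Theorem D} (Theorem~\ref{group})
Let $A$ be a Majorana algebra in which the Miyamoto involutions of some Majorana axes generate a group isomorphic to $\MM$. Then the Griess algebra is a direct factor of $A$. Moreover, $\MM$ has a unique Majorana representation.

\section{The Griess algebra}\label{Griess}

\subsection{Pairs of axes}$ $
\medskip

The next theorem is due to Sakuma \cite{S} for vertex operator algebras, and to \cite{IPSS} for Majorana algebras. It was proved in \cite{HRS1} in the presence of an associating form, and in \cite{FMS} in the generality stated.

\begin{thm}\label{NS}
Two primitive axes $x_0,x_1$ generate one of the nine Norton--Sakuma algebras. Their types $nL$, and the values of $\gvp_{x_0}(x_1)$, are
\[
\renewcommand{\arraystretch}{1.3}
\begin{array}{ccccccccc}
1A&2A&2B&3A&3C&4A&4B&5A&6A\\ \hline
1&\frac18&0&\frac{13}{256}&\frac1{64}&\frac1{32}&\frac1{64}&\frac3{128}&\frac5{256}
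\end{array}
\]
The sequence defined by $x_{i+1}=x_{i-1}^{\gt_{x_i}}$ has least period $n$. The product $x_0x_1$ is $0$ exactly in type $2B$. In types $4A$ and $4B$, the pair $(x_0,x_2)$ has type $2B$ and $2A$ respectively. In type $6A$, the pair $(x_0,x_3)$ has type $2A$.
\end{thm}

Since $\gt_{x_i}=\gt_{x_0}(\gt_{x_0}\gt_{x_1})^i$, the order of $\gt_{x_0}\gt_{x_1}$ divides $n$.

\subsection{The Monster and its axes}$ $

\begin{facts}\label{F}$ $
\begin{enumerate}
\item
(\cite{At}.) $\MM$ is simple and has trivial Schur multiplier. Its order is a product of $95$ primes, counted with multiplicity. It has two classes of involutions, $2A$ and $2B$, and it contains a subgroup $41{:}40$. The centralizer of a $2A$-involution is quasisimple with center of order $2$, and is a maximal subgroup. There is one irreducible character of degree $196883$, and all other nontrivial irreducible characters have degree at least $21296876$.

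\item
(\cite{G,C,T}.) $B=B_\qq\otimes\ff$, where $B_\qq$ has a positive definite $\MM$-invariant form with $(uv,w)=(u,vw)$, and $\Aut(B_\qq)=\MM$. We have $B=\ff\one\oplus R$, where $R=\one^\perp$ is absolutely irreducible. The trivial module and $R$ each occur exactly once in $R\otimes R$.

\item
(\cite{C,I1}.) $X\subset B_\qq$ is an $\MM$-orbit of primitive axes spanning $B$, with $(a,a)=(a,\one)=1$ for $a\in X$. Write $t_a\in\MM$ for the Miyamoto involution of $a$ in $B$. The map $a\mapsto t_a$ is a bijection from $X$ to the class $2A$. Thus the stabilizer of $a$ is $C_a:=C_\MM(t_a)$.

\item
(\cite{C,GMS,N}.) $\MM$ has nine orbits on $X\times X$, one for each type in Theorem~\ref{NS}. They are self-paired, so the permutation module $\ff X$ is multiplicity free, also over the algebraic closure of $\ff$.
\end{enumerate}
\end{facts}

\begin{lemma}\label{gen}
Fix $a\in X$ and one of the types $2A$, $2B$. The involutions $t_b$, for $(a,b)$ of this type, generate $C_a$.
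\end{lemma}
\begin{proof}
They generate a normal subgroup of the quasisimple group $C_a$ that is not contained in the center $\langle t_a\rangle$.
\end{proof}

\subsection{The Leech lattice}$ $
\medskip

We use the standard coordinates for the Leech lattice $\gL$ \cite[Chapters 4 and 10]{CS}, with basis $e_1,\dots,e_{24}$ and $(e_i,e_j)=\frac18\delta_{ij}$. Put
\[
\textstyle e_O=\sum_{i\in O}e_i,\qquad \mathbf j=\sum_{i=1}^{24}e_i,\qquad \xi_i=\mathbf j-4e_i.
\]
The $196560$ \emph{minimal vectors}, of norm $4$, are the following:
\begin{itemize}
\item the vectors $\pm4e_i\pm4e_j$, for $i\ne j$;
\item the vectors $2e_O$, for $O$ an octad, with an even number of signs changed;
\item the vectors $\xi_i$, with the signs changed on a word of the Golay code.
\end{itemize}
Every nonzero class of $\gL/2\gL$ contains a vector of norm $4$, $6$ or $8$, and the isometry group of $\gL$ is transitive on the vectors of each of these norms.

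\begin{facts}[\cite{G,C,DMZ,I1}]\label{L}
Fix $z\in\MM$ in the class $2B$, and let $Q=O_2(C_\MM(z))$.
\begin{enumerate}
\item
$Q$ is extraspecial with center $\langle z\rangle$, and $Q/\langle z\rangle=\gL/2\gL$. Elements over $\gl$ and $\mu$ have commutator $z^{(\gl,\mu)}$. The elements over a vector of norm $8$ are in the class $2B$.

\item
The two elements over a minimal vector $\ga$ are the involutions of two axes $a^+_\ga,a^-_\ga\in X$, which form a pair of type $2B$. For $\gb\ne\pm\ga$, the four pairs $(a_\ga^\pm,a_\gb^\pm)$ have type $2B$, $4A$ or $2A$ according as $|(\ga,\gb)|$ is $0$, $1$ or $2$.

\item
There is a linear map $S^2(\gL\otimes\ff)\to B$ sending $\ga^2$ to $a_\ga^++a_\ga^-$, for every minimal vector $\ga$.

\item
The $48$ axes belonging to $24$ pairwise orthogonal minimal vectors, such as $4e_{2i-1}\pm4e_{2i}$, have sum $\one$.
\end{enumerate}
\end{facts}

In the notation of the moonshine module, $a_\ga^\pm=\frac1{32}\ga(-1)^2\pm\frac18(e^\ga+e^{-\ga})$.

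A \emph{frame} is an $\MM$-conjugate of a set of $48$ axes as in (4). The axes of a frame annihilate each other, and every axis in $X$ lies in a frame. The axes in (4) are fixed by $z$ and by each other's involutions. Hence every element of order at most $2$ in $\MM$ fixes some frame pointwise.

\subsection{Small representations}$ $
\medskip

We call an $\ff\MM$-module \emph{small} if it is a direct sum of copies of the trivial module and of $R$.

\begin{lemma}\label{small}
Let $Y$ be a small $\ff\MM$-module.
\begin{enumerate}\eroman
\item
If $v\in Y$ is fixed by $C_a$, then there is an $\MM$-equivariant linear map $\phi\colon B\to Y$ with $\phi(a)=v$.

\item
Let $\gc\colon B\times B\to Y$ be bilinear and $\MM$-equivariant. Suppose that $\gc(a,a)=0$ for all $a\in X$, and that $\gc(a,b)=0$ for all $a,b\in X$ with $ab=0$. Then $\gc=0$.
\end{enumerate}
\end{lemma}
\begin{proof}
(i) By Facts~\ref{F}(4), the kernel of $\ff X\to B$ has no small constituent. So the map $\ff X\to Y$, $a^g\mapsto v^g$, factors through $B$.
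\medskip

(ii) Summing over a frame containing $a$ gives $\gc(a,\one)=\gc(\one,a)=0$. It remains to show that $\gc$ vanishes on $R\times R$.

Take $a,b\in X$ with $ab=0$. Their components in $R$ are $a'=a-\frac1{48}\one$ and $b'=b-\frac1{48}\one$, and
\[
\textstyle a'b'=-\frac1{48^2}\one-\frac1{48}(a'+b').
\]
Both components are nonzero, so $a'b'$ generates $B$ as an $\ff\MM$-module. In particular, multiplication maps $R\otimes R$ onto $B$. By Facts~\ref{F}(2), its kernel has no small constituent. Hence there is an equivariant $\psi\colon B\to Y$ with $\gc(u,v)=\psi(uv)$ for $u,v\in R$. Now $\psi(a'b')=\gc(a,b)=0$, so $\psi=0$.
\end{proof}

\section{Miyamoto involutions on modules}\label{Miy}

Let $N$ be a $B$-module. The elements of $X$ are axes of the algebra $B\oplus N$ in which $N^2=0$. So we have automorphisms $\gt_a$ of $B\oplus N$. They preserve every submodule of $N$, being polynomials in the $L_a$.

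\begin{lemma}\label{act}
$\MM$ acts on $B\oplus N$ by automorphisms, extending its action on $B$ and preserving $N$. There is a decomposition into submodules $N=N^+\oplus N^-$ such that $\gt_a$ acts on $N^\pm$ as $\pm t_a$, for all $a\in X$.
\end{lemma}
\begin{proof}
Let $G=\langle\gt_a: a\in X\rangle$. Restriction to $B$ maps $G$ onto $\MM$. The kernel $Z$ fixes each $a\in X$, hence commutes with each $\gt_a$, and so is central. By Facts~\ref{F}(1), $G=\MM\times Z$.

Write $\gt_a=t_a\zeta_a$ with $\zeta_a\in Z$. The $\gt_a$ are conjugate in $G$, so $\zeta=\zeta_a$ does not depend on $a$, and $\zeta^2=1$. Since $\zeta$ fixes $B$ pointwise, its eigenspaces $N^\pm$ in $N$ are submodules.
\end{proof}

The elements $t_at_b$ generate $\MM$ and act as $\gt_a\gt_b$. It follows that submodules are $\MM$-invariant and that homomorphisms of $B$-modules are $\MM$-equivariant. Also, if $N$ is an algebra containing $B$ in which the elements of $X$ are axes, then $\MM$ acts on $N$ by algebra automorphisms.

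\begin{examples}\label{four}$ $
\begin{enumerate}\eroman
\item
$B$ is a simple $B$-module. Indeed, a submodule is an $\MM$-invariant ideal, and neither $\ff\one$ nor $R$ is an ideal.

\item
For $\theta\in\{0,\frac14,\frac1{32}\}$, let $u\in B$ act on $\ff_\theta:=\ff$ as the scalar $\theta\cdot(u,\one)$. This is a module, because $B_{1/4}(a)$ and $B_{1/32}(a)$ are orthogonal to $\one$ and so act as $0$.
\end{enumerate}
\end{examples}

In \S\ref{Maj} we shall need the arguments of the next section before knowing that $B$ acts. We therefore isolate the properties that they use.

\begin{Def}\label{sys}
Let $N$ be an $\ff\MM$-module, and let $\gve=\pm1$. An \emph{axial system of sign $\gve$} on $N$ is a family $(L_a)_{a\in X}$ in $\End(N)$, with eigenspaces $N_\mu(a)$, such that:
\begin{itemize}
\item[(S1)]
$N=\bigoplus_{\mu\in\Phi}N_\mu(a)$, and $\gve t_a$ acts as $-1$ on $N_{1/32}(a)$ and as $1$ on the other summands;
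\item[(S2)]
$(L_av)^g=L_{a^g}v^g$ for $v\in N$ and $g\in\MM$;
\item[(S3)]
if $ab=0$, then $L_aL_b=L_bL_a$ and $L_bN_1(a)=0$;
\item[(S4)]
every linear relation among the axes $a_\ga^\pm$ in $B$ also holds among the corresponding operators.
\end{itemize}
\end{Def}

If $N$ is a $B$-module, then multiplication by the axes is an axial system of sign $\pm1$ on $N^\pm$. Here (S3) holds because $0*\mu\subseteq\{\mu\}$ and $0*1=\emptyset$.

\section{The structure of modules}\label{mod}

In \S\S\ref{wts}--\ref{const}, $N$ carries an axial system of sign $\gve$.

\subsection{The weights of $Q$}\label{wts}$ $
\medskip

Since $\gL$ is unimodular, the space of vectors fixed by $z$ is $\bigoplus_{\gl\in\gL/2\gL}N[\gl]$, where an element of $Q$ over $\mu$ acts on $N[\gl]$ as $(-1)^{(\gl,\mu)}$.

\begin{prop}\label{weights}
Let $\gl\in\gL$ have norm $4$, $6$ or $8$, and suppose that $N[\gl]\ne0$. Then $\gve=1$, the vector $\gl$ is minimal, and
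\[
N[\gl]\subseteq N_1(a_\gl^+)\oplus N_1(a_\gl^-).
\]
\end{prop}
\begin{proof}
Put $W=N[\gl]$. For a minimal vector $\ga$, let $P_\ga=L_{a_\ga^+}+L_{a_\ga^-}$. The group $Q$ preserves $\{a_\ga^+,a_\ga^-\}$, so $P_\ga$ commutes with $Q$ and preserves $W$. By Facts~\ref{L}(3) and (S4), there is a quadratic map $q$ from $\gL\otimes\ff$ to $\End(W)$ with
\[
\textstyle q(\ga)=16P_\ga-\frac14(\ga,\ga)=16P_\ga-1
\]
for all minimal $\ga$. In coordinates, write
\[
q(x)=\sum_i d_ix_i^2+\sum_{i<j}q_{ij}x_ix_j,\qquad d=\sum_id_i,\qquad d_O=\sum_{i\in O}d_i.
\]

Call a minimal vector $\ga$ \emph{positive} or \emph{negative} according to the sign of $\gve(-1)^{(\gl,\ga)}$. If $\ga$ is negative, then both $L_{a_\ga^\pm}$ act on $W$ as $\frac1{32}$, by (S1). Hence
\begin{equation}\label{neg}
q(\ga)=0\quad\text{if $\ga$ is negative.}
\end{equation}
If $\ga$ is positive, then by (S1) and (S3), $W$ lies in the sum of the joint eigenspaces of $L_{a_\ga^+}$ and $L_{a_\ga^-}$ with eigenvalue pairs
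\begin{equation}\label{joint}
\textstyle (0,0),\quad(\frac14,0),\quad(0,\frac14),\quad(\frac14,\frac14),\quad(1,0),\quad(0,1).
\end{equation}
Hence, if $\ga$ is positive,
\begin{equation}\label{pos}
q(\ga)\text{ is diagonalizable with eigenvalues in }\{-1,3,7,15\}.
\end{equation}

We choose coordinates so that $\gl$ is $8e_1$, $\mathbf j+4e_1$ or $\xi_1$. In each case $(\gl,\ga)$ takes both parities on the minimal vectors. So positive vectors exist, and $q\ne0$ by \eqref{pos}. We exclude all cases but the last by deducing $q=0$ from \eqref{neg}.
\medskip

\noindent{\bf Case I.} $\gl=8e_1$.
\smallskip

If $\gve=-1$, then all the vectors $4e_i\pm4e_j$ are negative. So $q_{ij}=0$ and $d_i+d_j=0$ for all $i<j$, which gives $q=0$.

If $\gve=1$, then the vector obtained from $\xi_k$ by changing signs on a Golay word $c$ is negative, for all $k$ and $c$. The characters $c\mapsto(-1)^{c_i+c_j}$, $i<j$, are distinct and nontrivial, since the Golay code is self-dual with minimum weight $8$. Independence of characters gives $q_{ij}=0$ and $d+8d_k=0$. Summing over $k$ gives $32d=0$, so $q=0$.
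\medskip

In the remaining cases every coordinate of $\gl$ is $1$ modulo $4$. Thus $(\gl,4e_i+4e_j)$ is odd and $(\gl,4e_i-4e_j)$ is even. We shall use two $2$-designs on $\{2,\dots,24\}$: the octads not containing $1$, and the sets $O\smallsetminus\{1\}$ for octads $O$ containing $1$. The incidence matrix of either design has rank $23$ in characteristic $0$.
\medskip

\noindent{\bf Case II.} $\gl\in\{\mathbf j+4e_1,\xi_1\}$ and $\gve=-1$.
\smallskip

Here $q(e_i-e_j)=0$, so $q_{ij}=d_i+d_j$ and
\[
\textstyle q(x)=\big(\sum d_ix_i\big)\big(\sum x_i\big).
\]

Suppose that $\gl=\xi_1$. Then $(\gl,\xi_i)\in\{2,4\}$, so $0=q(\xi_i)=20(d-4d_i)$ for all $i$. Summing over $i$ gives $d=0$, so $q=0$.

Suppose that $\gl=\mathbf j+4e_1$. For an octad $O$ not containing $1$ we have $(\gl,2e_O)=2$, so $d_O=0$. Hence $d_i=0$ for $i\ne1$. Now take an octad $O$ containing distinct points $1,i,j$, and put $\ga=2e_O-4e_i-4e_j$. Then $(\gl,\ga)=2$, so $0=q(\ga)=16d_1$. Again $q=0$.
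\medskip

\noindent{\bf Case III.} $\gl\in\{\mathbf j+4e_1,\xi_1\}$ and $\gve=1$.
\smallskip

Here $q(e_i+e_j)=0$, so $q_{ij}=-d_i-d_j$ and
\[
\textstyle q(x)=2\sum d_ix_i^2-\big(\sum d_ix_i\big)\big(\sum x_i\big).
\]
In particular,
\begin{equation}\label{val}
q(\xi_i)=96d_i-18d,\quad q(2e_O)=-24d_O,\quad q(4e_i-4e_j)=32(d_i+d_j).
\end{equation}

Suppose that $\gl=\mathbf j+4e_1$. Then $(\gl,\xi_i)\in\{1,3\}$, so $96d_i=18d$ for all $i$. Summing over $i$ gives $d=0$, so $q=0$.

We are left with $\gl=\xi_1$. For an octad $O$ containing $1$ we have $(\gl,2e_O)=1$, so $d_O=0$. These equations force $d_i=-\frac17d_1$ for $i\ne1$. With $D=\frac{64}7d_1$, equation \eqref{val} gives
\[
q(4e_2-4e_3)=-D,\qquad q(4e_1-4e_2)=3D,\qquad q(\gl)=15D.
\]
These three vectors are positive. By \eqref{pos}, $D$ is diagonalizable, and for each of its eigenvalues $\delta$, both $-\delta$ and $3\delta$ lie in $\{-1,3,7,15\}$. Therefore $D=1$. So $P_\gl$ is the identity on $W$, and the assertion follows from \eqref{joint}.
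\end{proof}

\subsection{The irreducible constituents}\label{const}$ $

\begin{prop}\label{constituents}
$N$ is small. If $U$ is a nontrivial irreducible $\ff\MM$-submodule of $N$, then $\gve=1$, and there are $a\in X$ and a $C_a$-fixed vector $v\in N_1(a)$ such that $U$ lies in the span of $v^\MM$.
\end{prop}
\begin{proof}
Let $z'\in Q$ lie over $8e_1$. The three involutions of the four-group $\langle z,z'\rangle$ are conjugate in $\MM$. So its three nontrivial characters occur in $U$ with the same multiplicity $k$. Since $\MM$ is faithful on $U$, we have $k>0$. With $U[\gl]=U\cap N[\gl]$,
\begin{equation}\label{k}
k=\sum\dim U[\gl],
\end{equation}
where $\gl$ runs over the classes of $\gL/2\gL$ with $(\gl,8e_1)$ odd. By Proposition~\ref{weights}, $\gve=1$, and only classes of minimal vectors contribute.

Let $\gl$ be minimal, put $a=a_\gl^+$ and $b=a_\gl^-$, and take $n\in U[\gl]$. By Proposition~\ref{weights}, $n=v+v'$ with $v\in N_1(a)$ and $v'\in N_1(b)$. If $c\in X$ and $ac=0$, then $L_cv=0$ by (S3), so $t_c$ fixes $v$. By Lemma~\ref{gen}, $C_a$ fixes $v$.

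Choose $g\in Q$ over a vector $\mu$ with $(\gl,\mu)$ odd. Then $g$ interchanges $a$ and $b$, and $n^g=-n$. Comparing components in $N_1(b)$ gives $v'=-v^g$, that is,
\begin{equation}\label{diff}
n=v-v^g.
\end{equation}
Taking $n\ne0$ proves the second assertion.

To prove that $N$ is small, we may extend scalars and assume that $\ff$ is algebraically closed. By \eqref{diff}, the stabilizer of the coset $v+U$ contains $C_a$ and $g$. As $C_a$ is maximal, this stabilizer is $\MM$. So $v-\bar v\in U$, where $\bar v$ is the average of $v$ over $\MM$.

Thus $n\mapsto v-\bar v$ is a linear map from $U[\gl]$ to the space of $C_a$-fixed vectors of $U$. It is injective, by \eqref{diff}. Since $\ff X$ is multiplicity free, Frobenius reciprocity gives $\dim U[\gl]\le1$. At most $98280$ classes contain minimal vectors. So by \eqref{k}, the $(-1)$-eigenspace $[U,z]$ of $z$ has dimension $2k\le196560$.

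A minimal set $z_1,\dots,z_r$ of conjugates of $z$ generating $\MM$ gives a strictly increasing chain of subgroups, so $r\le95$. Since $U=\sum_i[U,z_i]$, we get
\[
\dim U\le95\cdot196560=18673200<21296876.
\]
By Facts~\ref{F}(1), $U\cong R$.
\end{proof}

\subsection{Complete reducibility}$ $

\begin{thm}\label{modules}
Every $B$-module $N$ is a direct sum of copies of $B$, $\ff_0$, $\ff_{1/4}$ and $\ff_{1/32}$. The four homogeneous components are the eigenspaces of $L_\one$ for the eigenvalues $1$, $0$, $12$ and $\frac32$.
\end{thm}
\begin{proof}
By Proposition~\ref{constituents}, applied to $N^+$ and $N^-$, the module $N$ is small and $\MM$ acts trivially on $N^-$.

Let $U$ be a nontrivial irreducible $\ff\MM$-submodule of $N$, and take $v\in N_1(a)$ as in that proposition. Lemma~\ref{small}(i) gives an equivariant map $\phi\colon B\to N$ with $\phi(a)=v$. Then $\phi(c)\in N_1(c)$ for all $c\in X$. By (S3), the map
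\[
\gc(u,w)=u\,\phi(w)-\phi(uw)
\]
satisfies the hypotheses of Lemma~\ref{small}(ii). Hence $\phi$ is a homomorphism of $B$-modules, and its image is a copy of $B$ containing $U$.

Let $N_B$ be the sum of all submodules isomorphic to $B$. As $B$ is simple, $N_B$ is a direct sum of such submodules. We have shown that $\MM$ acts trivially on $N/N_B$. By (S2), all the $L_a$ coincide on this quotient, and summing over a frame shows that they equal $\frac1{48}L_\one$. By (S3), they do not have the eigenvalue $1$. So $N/N_B$ is a direct sum of copies of the modules $\ff_\theta$, and is annihilated by
\[
\textstyle H:=L_\one(L_\one-12)(L_\one-\frac32).
\]
On $N_B$, the operator $H$ is a nonzero scalar. Therefore $N=N_B\oplus\ker H$. Finally, $L_\one$ commutes with each $L_a$, because $\one-a\in B_0(a)$. So $\ker H$ is a submodule, isomorphic to $N/N_B$.
\end{proof}

\section{Algebras containing the Griess algebra}\label{over}

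Throughout this section, $A$ is an algebra containing $B$ in which the elements of $X$ are axes. Thus $A$ is a $B$-module, and $\MM$ acts on $A$ by automorphisms.

\subsection{Kronecker factorization}$ $

\begin{thm}\label{kron}
Let $E$ be the set of $\MM$-fixed elements of $A_1(\one)$. Then $E$ and $A_1(\one)$ are subalgebras, and $u\otimes m\mapsto um$ is an isomorphism of algebras $B\otimes E\to A_1(\one)$. In particular, $A\cong B\otimes E$ if $\one$ is the identity of $A$.
\end{thm}
\begin{proof}
By Theorem~\ref{modules}, $A_1(\one)$ is a direct sum of copies of $B$. So the given map is an isomorphism of $B$-modules, and $A_1(a)=aE$ for $a\in X$.

Fix $m,n\in E$. Since $1*1=\{1\}$, we have $(am)(an)=ak$ for some $k\in E$. Applying $\MM$, we see that the same $k$ serves for all $a\in X$. If $ab=0$, then $am\in A_1(a)$ and $bn\in A_0(a)$, so $(am)(bn)=0$. Hence Lemma~\ref{small}(ii) gives
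\[
(um)(wn)=(uw)k\qquad\text{for all }u,w\in B.
\]
Taking $u=w=\one$ shows that $k=mn$.
\end{proof}

\subsection{The direct product decomposition}$ $
\medskip

The modules $\ff_{1/4}$ and $\ff_{1/32}$ can occur in $A$, even when the elements of $X$ are primitive. The split null extensions $B\oplus\ff_\theta$ are examples. We now show that they cannot occur when $A$ is generated by primitive axes.

\begin{thm}\label{max}
Suppose that the elements of $X$ are primitive axes of $A$, and let $A'=\{y\in A: By=0\}$.
\begin{enumerate}\eroman
\item
$A'$ is a subalgebra, and every primitive axis of $A$ lies in $B$ or in $A'$.

\item
If $A$ is a primitive axial algebra, then $A=B\times A'$.
\end{enumerate}
\end{thm}
\begin{proof}
(i) Since $0*0=\{0\}$, the space $A'=\bigcap_{a\in X}A_0(a)$ is a subalgebra.

By Theorem~\ref{modules} and primitivity, $A=B\oplus N$, where $N$ is a direct sum of copies of the modules $\ff_\theta$. For $n\in N$, the element $\tilde n:=an$ does not depend on $a\in X$, and
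\begin{equation}\label{un}
un=(u,\one)\,\tilde n\qquad\text{for }u\in B.
\end{equation}
The $\MM$-fixed elements of $A$ form the subalgebra $\ff\one+N$. So $N^2\subseteq\ff\one+N$.

Let $x=s+n$ be a primitive axis of $A$, with $s\in B$ and $n\in N$. For $a\in X$, the number $(a,s)=\gvp_a(x)$ is rational, by Theorem~\ref{NS}. Hence $s\in B_\qq$. Comparing components in $B$ in the equation $x^2=x$ gives $s^2\in s+\ff\one$. So $S:=\ff\one+\ff s$ and $S+N$ are subalgebras.

Let $Y$ be the orthogonal complement of $S$ in $B$. The form is definite on $B_\qq$, so
\[
A=Y\oplus(S+N).
\]
The space $Y$ is invariant under $L_s$, and $YN=0$ by \eqref{un}. Thus both summands are invariant under $L_x$, and $L_x=L_s$ on $Y$. Since $x$ is primitive and lies in $S+N$, we obtain an orthogonal decomposition into eigenspaces of $L_x$,
\[
Y=Y_0\oplus Y_{1/4}\oplus Y_{1/32},
\]
which is defined over $\qq$. The projection of $A$ onto $Y$ commutes with $L_x$, and on $B$ it is the orthogonal projection. So the fusion law for $x$ gives
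\begin{equation}\label{tri}
(Y_\mu Y_\nu,Y_\kappa)=0\qquad\text{unless }\kappa\in\mu*\nu.
\end{equation}

We claim that $Y_0\ne0$. Suppose not. Let $g$ be the isometry of $B$ that is $1$ on $S+Y_{1/4}$ and $-1$ on $Y_{1/32}$. By \eqref{tri}, and since $SY_\mu\subseteq Y_\mu$ and $S^2\subseteq S$, it preserves the trilinear form $(uv,w)$. Hence $g\in\Aut(B_\qq)=\MM$. As $g^2=1$, it fixes a frame pointwise.

The span $F$ of this frame is a subalgebra isomorphic to $\ff^{48}$, contained in $S+Y_{1/4}$. So $\dim(F\cap Y_{1/4})\ge46$. Take a basis of $F\cap Y_{1/4}$ in reduced echelon form with respect to the frame. The squares of the basis vectors are linearly independent. But by \eqref{tri} they are orthogonal to $Y$, so they lie in $S$, which has dimension at most $2$. This contradiction proves the claim.

Choose $0\ne y\in Y_0\cap B_\qq$. Then $xy^2=0$, by the fusion law. By \eqref{un}, the component of $xy^2$ in $N$ is
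\[
(y^2,\one)\,\tilde n=(y,y)\,\tilde n.
\]
Since $(y,y)\ne0$, we get $\tilde n=0$, that is, $n\in A'$. Now $sn=0$ and $n^2\in A'\subseteq N$, so $xs=s^2=s$. By primitivity $s\in\ff x$. Hence $s=0$ or $x\in B$.
\medskip

(ii) By (i), the subalgebra $B\times A'$ contains all the primitive axes of $A$.
\end{proof}

\section{Majorana algebras and the Monster}\label{Maj}

In this section $\ff=\mathbb R$, and $A$ is a Majorana algebra. We assume that the Miyamoto involutions of some Majorana axes generate a subgroup of $\Aut(A)$ isomorphic to $\MM$, and we identify this subgroup with $\MM$. Let $x$ be one of these axes with $\gt_x\ne1$, and put $\hat X=x^\MM$.

\begin{lemma}\label{hat}
There is an equivariant bijection $a\mapsto\hat a$ from $X$ to $\hat X$ with $\gt_{\hat a}=t_a$.
\end{lemma}
\begin{proof}
The $\gt_y$, for $y\in\hat X$, form a class of involutions of $\MM$ in which products have order at most $6$, by Theorem~\ref{NS}. The subgroup $41{:}40$ contains two conjugate involutions whose product has order $41$. They cannot lie in $2A$, so they lie in $2B$. Hence $\gt_x=t_a$ for some $a\in X$.

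The stabilizer of $x$ is contained in $C_a$. By Lemma~\ref{gen}, it suffices to show that $t_b$ fixes $x$ whenever $(a,b)$ has type $2A$. By Facts~\ref{F}(4), there is $c\in X$ such that $(a,c)$ has type $6A$ and $t_b=t_a(t_at_c)^3$. The six axes in the sequence starting with $a,c$ have distinct involutions, so $t_at_c$ has order $6$.

Put $x_0=x$, and choose $x_1\in\hat X$ with $\gt_{x_1}=t_c$. Then $(x_0,x_1)$ has type $6A$, so $(x_0,x_3)$ has type $2A$. Therefore $\gt_{x_3}=t_b$ fixes $x$.
\end{proof}

\begin{lemma}\label{shape}
The operators $L_{\hat a}$, $a\in X$, form an axial system of sign $1$ on $A$, and $\hat a\hat b=0$ whenever $ab=0$.
\end{lemma}
\begin{proof}
The type of $(\hat a,\hat b)$ depends only on the type of $(a,b)$, and the two types have the same period. So pairs of type $6A$ keep their type, and hence so do pairs of type $2A$. By Theorem~\ref{NS}, pairs of types $2B$ and $4A$ either keep their types, or acquire the types $2A$ and $4B$ respectively.

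Suppose that the latter holds, and put $p_\ga=\hat a_\ga^++\hat a_\ga^-$. For a fixed minimal vector $\ga$, the minimal vectors $\gb$ are distributed as follows (the numbers are from \cite{CS}).
\[
\renewcommand{\arraystretch}{1.3}
\begin{array}{c|cccc}
|(\ga,\gb)|&4&2&1&0\\ \hline
\text{number of }\gb&2&9200&94208&93150\\
(p_\ga,p_\gb)&\frac94&\frac12&\frac1{16}&\frac12\\
(\ga,\gb)^2-\frac23&\frac{46}3&\frac{10}3&\frac13&-\frac23
\end{array}
\]
The last two rows define positive semidefinite matrices indexed by the minimal vectors. They are the Gram matrices of the $p_\ga$ and of the traceless parts of the tensors $\ga\otimes\ga$. The trace of their product is therefore nonnegative. But each diagonal entry of the product is
\[
\textstyle 69+\frac{46000}3+\frac{5888}3-31050=-13685,
\]
a contradiction.

So pairs of types $2A$, $2B$ and $4A$ keep their types. In particular $\hat a\hat b=0$ whenever $ab=0$, and (S3) follows from the fusion law. By Facts~\ref{L}(2), the $\hat a_\ga^\pm$ have the same Gram matrix as the $a_\ga^\pm$. Since the form on $A$ is definite, this gives (S4). Conditions (S1) and (S2) hold by Lemma~\ref{hat}.
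\end{proof}

\begin{thm}\label{group}
The map $a\mapsto\hat a$ extends to an isomorphism $B\to\lla\hat X\rra$, and $\lla\hat X\rra$ is a direct factor of $A$. Up to isomorphism, the only Majorana representation of $\MM$ is the one on the Griess algebra.
\end{thm}
\begin{proof}
By Lemma~\ref{shape} and Proposition~\ref{constituents}, $A$ is small. By Lemma~\ref{small}(i), there is an equivariant linear map $\phi\colon B\to A$ with $\phi(a)=\hat a$ for all $a\in X$. Lemma~\ref{small}(ii) applies to $\gc(u,w)=\phi(u)\phi(w)-\phi(uw)$. So $\phi$ is an algebra homomorphism onto $\lla\hat X\rra$. It is injective because $B$ is simple, and it preserves the forms because $(\hat a,y)=\gvp_{\hat a}(y)$. By Theorem~\ref{max}, its image is a direct factor of $A$.

Now consider a Majorana representation of $\MM$. The action is faithful, since $\MM$ is simple and acts nontrivially on $T$. By Lemma~\ref{hat}, $T$ is the class $2A$. So we may take $\hat X=\psi(T)$, and this set generates the algebra.
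\end{proof}

\begin{remark}
We have not used the inequality $(u^2,v^2)\ge(uv,uv)$, and the positivity of the form on $A$ enters only in Lemma~\ref{shape}. We do not know whether it is needed there.
\medskip

\noindent{\bf Question.}
Let $A$ be a primitive axial algebra in which the Miyamoto involutions of some primitive axes generate $\MM$. Must the Griess algebra be a direct factor of $A$?
\end{remark}

\begin{thebibliography}{HRS2}

\bibitem[At]{At}
J.~H. Conway, R.~T. Curtis, S.~P. Norton, R.~A. Parker and R.~A. Wilson, \emph{Atlas of Finite Groups}, Clarendon Press, Oxford, 1985.

\bibitem[C]{C}
J.~H. Conway, \emph{A simple construction for the Fischer--Griess monster group}, Invent. Math. 79 (1985), 513--540.

\bibitem[CS]{CS}
J.~H. Conway and N.~J.~A. Sloane, \emph{Sphere Packings, Lattices and Groups}, 3rd ed., Springer, New York, 1999.

\bibitem[DV]{DV}
T. De Medts and M. Van Couwenberghe, \emph{Modules over axial algebras}, Algebr. Represent. Theory 23 (2020), 209--227.

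\bibitem[D]{D}
C. Dong, \emph{Representations of the moonshine module vertex operator algebra}, Contemp. Math. 175 (1994), 27--36.

\bibitem[DMZ]{DMZ}
C. Dong, G. Mason and Y. Zhu, \emph{Discrete series of the Virasoro algebra and the moonshine module}, Proc. Sympos. Pure Math. 56, Part 2 (1994), 295--316.

\bibitem[FIM]{FIM}
C. Franchi, A.~A. Ivanov and M. Mainardis, \emph{$2A$-Majorana representations of $A_{12}$}, arXiv:2004.03890; published as \emph{Saturated Majorana representations of $A_{12}$}, Trans. Amer. Math. Soc. 375 (2022).

\bibitem[FMS]{FMS}
C. Franchi, M. Mainardis and S. Shpectorov, \emph{$2$-generated axial algebras of Monster type}, J. Algebra (2025); arXiv:2101.10315.

\bibitem[G]{G}
R.~L. Griess, \emph{The friendly giant}, Invent. Math. 69 (1982), 1--102.

\bibitem[GMS]{GMS}
R.~L. Griess, U. Meierfrankenfeld and Y. Segev, \emph{A uniqueness proof for the Monster}, Ann. of Math. 130 (1989), 567--602.

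\bibitem[HRS1]{HRS1}
J.~I. Hall, F. Rehren and S. Shpectorov, \emph{Universal axial algebras and a theorem of Sakuma}, J. Algebra 421 (2015), 394--424.

\bibitem[HRS2]{HRS2}
J.~I. Hall, F. Rehren and S. Shpectorov, \emph{Primitive axial algebras of Jordan type}, J. Algebra 437 (2015), 79--115.

\bibitem[I1]{I1}
A.~A. Ivanov, \emph{The Monster Group and Majorana Involutions}, Cambridge Tracts in Math. 176, Cambridge Univ. Press, 2009.

\bibitem[I2]{I2}
A.~A. Ivanov, \emph{The future of Majorana theory}, in: Group Theory and Computation, Springer, Singapore, 2018.

\bibitem[IPSS]{IPSS}
A.~A. Ivanov, D.~V. Pasechnik, \'A. Seress and S. Shpectorov, \emph{Majorana representations of the symmetric group of degree $4$}, J. Algebra 324 (2010), 2432--2463.

\bibitem[J]{J}
N. Jacobson, \emph{A Kronecker factorization theorem for Cayley algebras and the exceptional simple Jordan algebra}, Amer. J. Math. 76 (1954), 447--452.

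\bibitem[KMS]{KMS}
S.~M.~S. Khasraw, J. McInroy and S. Shpectorov, \emph{On the structure of axial algebras}, Trans. Amer. Math. Soc. 373 (2020), 2135--2156.

\bibitem[N]{N}
S.~P. Norton, \emph{The Monster algebra: some new formulae}, Contemp. Math. 193 (1996), 297--306.

\bibitem[RS]{RS}
L.~H. Rowen and Y. Segev, \emph{Structure of primitive axial algebras}, arXiv preprint, June 2022.

\bibitem[S]{S}
S. Sakuma, \emph{$6$-transposition property of $\tau$-involutions of vertex operator algebras}, Int. Math. Res. Not. (2007); arXiv:math/0608709.

\bibitem[T]{T}
J. Tits, \emph{On R. Griess' ``friendly giant''}, Invent. Math. 78 (1984), 491--499.

\end{thebibliography}

\end{document}
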